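# Minimum spanning trees in heterogeneous MPC: one sample suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer, Horowitz and Oshman showed that one near-linear machine and many sublinear machines can compute a minimum spanning tree in $O(\log\log(m/n))$ rounds. We give a short, elementary proof of a stronger statement: $O(1)$ rounds suffice. The algorithm samples edges once and filters once, and its analysis consists of two harmonic sums. In two further sections we reprove their spanner theorem and improve their maximal matching bound to $O((\log\log(m/n))^2)$ rounds.

## 1. Introduction

### The model

The input is a simple graph $G=(V,E)$ with $n$ vertices and $m$ edges. Weights $w(e)$ are polynomially bounded positive integers. For spanning trees we take them to be distinct, breaking ties by edge name.

In the *heterogeneous MPC model* [FHO] there is one large machine with memory $\tilde O(n)$. There are also $\Theta(m/n^\gamma)$ small machines with memory $\tilde O(n^\gamma)$ each, for a fixed $\gamma\in(0,1)$. The edges start on the small machines, distributed arbitrarily. In one round, each machine may send and receive as much as it can store. Local computation and private coin tosses are free.

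"With high probability" (w.h.p.) means with probability at least $1-n^{-c}$, for any desired constant $c$. If $m\le 4n$ the graph fits on the large machine, so we assume $d:=m/n>4$.

### Previous results

The main theorem of Fischer, Horowitz and Oshman is the following.

> **[FHO, Theorem 3.1].** If the large machine has memory $\tilde\Omega(n^{1+f(n)})$, where $f(n)=\Omega(1/\log n)$, then a minimum spanning tree can be computed w.h.p. in $O\big(\log\frac{\log(m/n)}{f(n)\log n}\big)$ rounds.

The bound is understood to be at least a constant. For near-linear memory it is $O(\log\log d)$. The proof has four parts:

1. repeated contraction by the doubly exponential Borůvka method [LPPP];
2. the sampling lemma of Karger, Klein and Tarjan [KKT];
3. the flow labeling scheme of Katz, Katz, Korman and Peleg [KKKP];
4. a calculation balancing contraction against sampling, in terms of $f$.

I know of no later simplification or improvement in this model. With *many* linear-memory machines, constant-round algorithms are known [JN, N]. Whether one large machine suffices is posed as an open problem in [FHO]. For *unweighted* connectivity, a sample-and-filter algorithm follows from the $k$-out theorem of Holm, King, Thorup, Zamir and Zwick [HKTZZ], recently extended by Chen and Chen [CC].

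### What is new

**Theorem 1.** *In heterogeneous MPC with a near-linear large machine, the minimum spanning forest can be computed w.h.p. in $O(1)$ rounds.*

This implies the theorem above for every $f$ and $\gamma$, and it answers the open problem.

The proof has no contraction, no sequence of phases and no parameter to balance. Parts 1 and 4 disappear. Part 2 is replaced by a new non-uniform sampling lemma, proved from scratch. Part 3 is replaced by the textbook rule "rename the smaller component". The only results quoted are constant-round sorting and prefix sums.

The full proof is in Sections 2 and 3. Sections 4 and 5, which Theorem 1 does not need, treat the other two headline results of [FHO].

**Theorem 2.** *For every integer $k\ge1$, a $(6k-1)$-spanner of an unweighted graph can be computed in $O(1)$ rounds. It has $O(n^{1+1/k})$ edges, both w.h.p. and in expectation. For weighted graphs the stretch is $12k-2$ and the size is $O(n^{1+1/k}\log n)$.*

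This is [FHO, Theorem 4.1], and only the proof is new. The original runs a modified Baswana–Sen algorithm on logarithmically many clustering graphs taken from [DFKL]. Ours uses one graph and one sample.

**Theorem 3.** *A maximal matching can be computed w.h.p. in $O((\log\log d)^2)$ rounds.*

The bound in [FHO, Theorem 5.1] is $O(\sqrt{\log d}\,\log\log d)$, by a reduction to the algorithm of Ghaffari and Uitto [GU]. Our proof does not use that algorithm.

## 2. Primitives

The small machines can *sort* $\tilde O(m)$ items of polylogarithmic length in $O(1)$ rounds w.h.p. They can also *scan* them, that is, compute all prefix sums [GSZ]. A scan passes partial results up and down a tree of fan-out $n^\gamma$ and constant depth. It therefore works for any associative operation, and it can be restarted at marked positions.

This gives three constant-round operations.

* **List scan.** Make a copy of each edge for each endpoint. Sort each vertex's list by any key, and compute running minima or counts along it.
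* **Lookup.** If the large machine holds a polylogarithmic label for each vertex, every edge can learn the labels of its endpoints. Spread the labels evenly over the small machines and sort each to the front of its vertex's list. Copy it along the list by a scan, then sort the two copies of each edge back together.
* **Collect.** Count a set of marked items, and send it to the large machine if it has size $\tilde O(n)$.

## 3. Proof of Theorem 1

### The sample

Give the vertices *ranks* by a uniformly random bijection $\pi:V\to\{1,\dots,n\}$. For an edge $e$ with endpoint $u$, let

$$h(u,e)=\min\big(\{\pi(u)\}\cup\{\pi(x): ux\in E,\ w(ux)\le w(e)\}\big).$$

Thus $h(u,\cdot)$ is the smallest rank seen so far as $u$ reads its edges from lightest to heaviest. Call $e=uv$ a *record at $u$* if it lowers this minimum, that is, if $h(u,e)=\pi(v)$. (Such lists of records are familiar from Cohen's work [C].) Put

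$$p_e=\begin{cases}1&\text{if $e=uv$ is a record at $u$ or at $v$,}\\[4pt] \dfrac{\max\{h(u,e),\,h(v,e)\}}{n+1}&\text{otherwise.}\end{cases}$$

Given $\pi$, form $S$ by taking each edge $e$ independently with probability $p_e$. Let $L$ be the set of edges $e\in E$ whose endpoints are **not** joined by a path of edges of $S$ that are all lighter than $e$.

An edge outside $L$ is the heaviest edge of a cycle. So $L$ contains the minimum spanning forest of $G$.

**Lemma 4.** $\ \mathbb E|S|\le 2n\ln n\ $ *and* $\ \mathbb E|L|\le (n+1)\ln n$.

*Proof.* **The size of $S$.** A uniformly random $s$-subset of $\{1,\dots,n\}$ cuts the interval $[0,n+1]$ into $s+1$ identically distributed gaps. Hence

$$\text{the least rank among $s$ fixed vertices has mean } \frac{n+1}{s+1}.\tag{1}$$

Let $e$ be the $j$-th lightest edge at $u$. Then $h(u,e)$ is the least rank among $j+1$ fixed vertices. So $e$ is a record at $u$ with probability $\frac1{j+1}$, and $\frac{h(u,e)}{n+1}$ has mean $\frac1{j+2}$. The sum of these two quantities over both endpoints of $e$ is at least $\mathbb E\,p_e$. Therefore

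$$\mathbb E|S|\le\sum_{u\in V}\sum_{j=1}^{\deg u}\Big(\frac1{j+1}+\frac1{j+2}\Big)\le 2n\ln n .$$

**The size of $L$.** Fix $\pi$. As in [KKT], we observe that whether $e\in L$ depends only on the coins of lighter edges. Hence $\Pr[e\in L\cap S]=p_e\Pr[e\in L]$, and

$$\mathbb E|L|=\mathbb E\sum_{e\in L\cap S}\frac1{p_e}.\tag{2}$$

Insert the edges of $S$ in order of increasing weight, as in Kruskal's algorithm. The edges of $L\cap S$ are exactly those that merge two components. Call the least rank in a component its *leader*. When $e=uv$ merges two components, the larger of their two leaders, say $b(e)$, stops being a leader forever. So the numbers $b(e)$ are distinct elements of $\{2,\dots,n\}$.

We claim that $p_e\ge b(e)/(n+1)$. This is clear if $e$ is a record at an endpoint. Otherwise, let $x$ be the vertex of rank $h(u,e)$, and note that $x\ne v$. Either $x=u$, or $ux$ is an edge lighter than $e$. In the second case $ux$ is a record at $u$, so it lies in $S$ and has already been inserted. In both cases $x$ is in the component of $u$, so the leader of that component is at most $h(u,e)$. The same holds for $v$. Thus $b(e)\le\max\{h(u,e),h(v,e)\}$, which proves the claim.

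The sum in (2) is therefore always at most $\sum_{b=2}^n\frac{n+1}{b}\le(n+1)\ln n$. ∎

### The algorithm

1. The large machine chooses $\pi$. A lookup and a list scan give every edge its probability $p_e$. The small machines toss the coins, and the large machine collects $S$.

2. The large machine runs Kruskal's algorithm on $S$. Each component has a name, initially that of its single vertex. When an edge $e$ merges two components, every vertex of the smaller one takes the name of the other, with ties broken arbitrarily. Each renamed vertex appends the pair $(w(e),\text{new name})$ to its *history*. A renaming at least doubles the size of the vertex's component, so a history has at most $\log_2 n$ entries.

3. Every edge $e$ looks up the histories of its endpoints. It belongs to $L$ exactly when their names differ just before weight $w(e)$. The large machine collects $L$ and outputs the minimum spanning forest of $(V,L)$, which is that of $G$.

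Each step takes $O(1)$ rounds. Abandon the run if a set about to be collected has more than $8n\ln n$ edges. By Lemma 4 we have $\mathbb E(|S|+|L|)\le 4n\ln n$, so by Markov's inequality this happens with probability at most $1/2$.

Perform $O(\log n)$ independent runs in parallel. W.h.p. one of them finishes, and every run that finishes is correct. The large machine uses $O(n\log^2n)$ words, and the small machines use $\tilde O(m)$ words in total. This proves Theorem 1. ∎

## 4. Spanners: proof of Theorem 2

A *$t$-spanner* is a subgraph that preserves all distances up to a factor $t$. We contract vertices to nearby hubs, as in [DFKL], and then grow balls, as in [A]. Weighting the hubs by rank lets us do this with a single sample. First let $G$ be unweighted.

**The sample.** Rename the vertices $1,\dots,n$ uniformly at random. Let $h(v)$ be the least vertex among $v$ and its neighbors. Let $G'$ be the simple graph on $V$ with an edge $h(u)h(v)$ for each $uv\in E$ such that $h(u)\ne h(v)$. Each edge of $G'$ remembers one such $uv$ as its *representative*.

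Put $\eta=\sum_{x=1}^n 1/x$, and give vertex $x$ the weight

$$\omega(x)=1+\frac{n}{\eta x},\qquad\text{so that}\quad\omega(V)=2n.$$

Form $S$ by taking each edge $xy$ of $G'$ independently with probability $\max\{1/\omega(x),1/\omega(y)\}$. This is at most $\eta(x+y)/n$, so (1) gives

$$\mathbb E|S|\le\frac\eta n\sum_v\deg(v)\,\frac{n+1}{\deg(v)+2}\le\eta(n+1).$$

**Layers.** Let $\rho=(2n)^{1/k}$. The large machine collects $S$ and partitions $V$ into a sequence of *layers*, grouped into *clusters*. A cluster starts with a layer consisting of any one unassigned vertex, its *center*. After creating a layer $\Lambda$, let $\Gamma$ be the set of unassigned vertices with an $S$-edge to $\Lambda$.

* If $\omega(\Gamma)>\rho\,\omega(\Lambda)$, then $\Gamma$ becomes the next layer of the same cluster.
* Otherwise $\Gamma$ stays unassigned, and a new cluster is started if any vertex remains.

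Layer weights lie in $[1,2n]$, so a cluster has at most $k$ layers.

Call $(\Lambda,y)$ a *contact* if $y$ lies in a layer created after $\Lambda$ and has a $G'$-edge to $\Lambda$. Let $H'$ contain one such edge for each contact. The output $H$ consists of the representatives of the edges of $H'$, together with all edges $v\,h(v)$ with $h(v)\neq v$.

**Stretch.** Every vertex other than a center has an $H'$-edge to the preceding layer of its cluster. So it is within distance $k-1$ of its center in $H'$, and two vertices of one layer are within distance $2k-2$.

Let $xy$ be an edge of $G'$, where the layer $\Lambda$ of $x$ is no later than that of $y$. Then $y$ lies in $\Lambda$ or has an $H'$-edge to $\Lambda$. Hence $\operatorname{dist}_{H'}(x,y)\le2k-1$.

An edge of $H'$ with representative $uv$ lifts to the walk $h(u),u,v,h(v)$ in $H$, which has at most three edges. So the endpoints of any edge of $G$ are within distance $2+3(2k-1)=6k-1$ in $H$.

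**Size.** Fix the names, and reveal the coins as the layers are built. When $\Lambda$ is created, its contacts are determined. The coins of the edges between $\Lambda$ and the unassigned vertices have not yet been examined. So for each contact $(\Lambda,y)$, the vertex $y$ enters $\Gamma$ with conditional probability at least $1/\omega(y)$. The number of contacts at $\Lambda$ is therefore at most the conditional expectation of $\omega(\Gamma)$.

The sets $\Gamma$ that become layers are disjoint, and every other one has $\omega(\Gamma)\le\rho\,\omega(\Lambda)$. Hence

$$\mathbb E|H'|\le\mathbb E\sum_\Lambda\omega(\Gamma)\le 2n+2n\rho,\qquad \mathbb E|H|\le3n+(2n)^{1+1/k}.$$

**Implementation.** Lookups and list scans give $h$. Sorting removes duplicate edges from $G'$. After a lookup of layer numbers, another sort keeps one edge per contact.

By Markov's inequality, with probability at least $1/2$ both $|S|$ and $|H|$ are at most four times the bounds above. Perform $O(\log n)$ runs in parallel, abandon those that exceed either limit, and output a surviving one. If none survives, which has probability at most $n^{-2}$, output $G$.

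For weighted graphs, treat each of the $O(\log n)$ weight classes $[2^i,2^{i+1})$ as an unweighted graph, in parallel, and take the union. This at most doubles the stretch. ∎

## 5. Maximal matching: proof of Theorem 3

We sample each edge in proportion to its lifetime in a random vertex process. Obtaining matchings from such processes is an idea from [V, ABKNS]; see also [M]. Those works give approximations. Here a vertex dies only after many hits, which makes the sample nearly regular on the dead vertices. The batching comes from [ACGMW], and rounding by edge coloring appears in [W].

We use **Vizing's theorem**: the edges of a simple graph of maximum degree $\Delta$ can be partitioned into $\Delta+1$ matchings.

We also use a standard form of Chernoff's bound. Let $X$ be a sum of variables $X_i\in[0,1]$ revealed in order. Put $\mu_i=\mathbb E[X_i\mid\text{past}]$ and $\mu=\sum\mu_i$. For $0<\varepsilon\le1$, with probability at least $1-2e^{-a}$,

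$$|X-\mu|\le\varepsilon\mu+a/\varepsilon.\tag{3}$$

Indeed, for $\lambda=\pm\varepsilon$ we have $\mathbb E[e^{\lambda X_i}\mid\text{past}]\le1+(e^\lambda-1)\mu_i\le e^{(\lambda+\lambda^2)\mu_i}$. So $\mathbb E\,e^{\lambda(X-\mu)-\lambda^2\mu}\le1$, and Markov's inequality gives (3). We take $a=C\ln n$ for a large constant $C$, so that w.h.p. all $\tilde O(n)$ applications of (3) below hold.

### Phases

Let $R$ be the graph of edges whose endpoints are both unmatched. Call $R$ *$\sigma$-small* if it has at most $\sigma m$ edges and a vertex cover of size at most $\sigma n$. Initially $R$ is $1$-small.

We describe a phase of $O(\log\log d)$ rounds that turns a $\sigma$-small $R$ into a $\frac12\sigma^{3/2}$-small one. After $O(\log\log d)$ phases we have $\sigma\le1/d$. Then $R$ has at most $n$ edges, and the large machine finishes the matching.

### One phase

Put $K=\lceil10^5a/\sigma\rceil$ and $\varepsilon=\sqrt{a/K}\le\sqrt\sigma/300$. Note that $a/\varepsilon=\varepsilon K\ge1$.

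A vertex is *alive* until it has received $K$ hits, and an edge of $R$ is alive while both its endpoints are. For $t=1,\dots,n$, draw a vertex $z_t$ uniformly and independently from $V$. If $z_t$ is alive, it *fires*, giving one hit to each of its alive neighbors in $R$.

Let $D$ be the final set of dead vertices, and let $T_e$ be the number of steps at whose start $e$ is alive. Form $S$ by taking each $e\in R$ independently with probability $T_e/n$.

Let $\ell_v=\sum_{e\ni v}T_e/n$. This is the sum, over all steps, of the conditional probability that $v$ is hit. Given the process, it is also the mean of $\deg_S(v)$. By (3), the number of hits of $v$ and the degree $\deg_S(v)$ are both within $\varepsilon(\ell_v+K)$ of $\ell_v$. There are at most $K$ hits, so $\ell_v\le2K$, and the two quantities differ by at most $6\varepsilon K$. Thus

$$\deg_S(v)\le(1+6\varepsilon)K\ \text{ for all }v,\qquad \deg_S(v)\ge(1-6\varepsilon)K\ \text{ for }v\in D.$$

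Summing over the vertex cover gives $|S|\le\frac32K\sigma n=O(n\log n)$. Dead vertices have degree at least $K/2$ in $S$, so $|D|\le6\sigma n$.

The large machine collects $S$, $D$ and the degrees in $R$. By Vizing's theorem it splits $S$ into at most $(1+7\varepsilon)K$ matchings. Each $v\in D$ is missed by at most a $13\varepsilon$ fraction of them.

Give $v$ the cost $1/n+\deg_R(v)/m$. The total cost of $D$ is at most $6\sigma+2\sigma$. By averaging, for one of the matchings the set $U\subseteq D$ that it misses has cost at most $104\varepsilon\sigma\le\frac12\sigma^{3/2}$. Extend that matching to a maximal matching of $S$, and add it to the output.

An edge $e$ that remains in $R$ is not in $S$, so $T_e<n$. It therefore has a dead endpoint, which is unmatched and so lies in $U$. Thus $U$ covers the new $R$, and the bound on its cost shows that the new $R$ is $\frac12\sigma^{3/2}$-small.

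### Computing the lifetimes

Put $B=2K\sigma n$, so that $n\le B=O(n\log n)$. Summing $\ell_v\le2K$ over the vertex cover gives $\sum_eT_e\le nB$. Hence at most $nB/t$ edges are alive after step $t$.

The large machine draws $z_1,\dots,z_n$ and processes them in batches. Let $q_i=d^{-1/2^i}$. Batch $i\ge1$ ends at step $\lceil q_in\rceil$, except that the first batch with $q_i\ge1/2$ ends at step $n$. There are $O(\log\log d)$ batches.

Fix batch $i$ and write $q=q_i$. The batch has at most $2qn$ steps. The set $A$ of edges alive at its start satisfies $|A|\le B/q_{i-1}=B/q^2$; for $i=1$ this holds because $m\le Bd$.

Let $Z$ be the set of vertices drawn in the batch. These draws are independent of $A$. Apply (3) with $1$ in place of $\varepsilon$, to the number of draws in each neighborhood and to $\sum_t\deg_A(z_t)/n$. This gives

$$|N_A(v)\cap Z|\le4q\deg_A(v)+a\ \text{ for all }v,\qquad\sum_{v\in Z}\deg_A(v)\le8q|A|+an.$$

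So at most $32q^2|A|+5an=O(n\log n)$ edges of $A$ have both endpoints in $Z$.

The large machine collects these edges. Together with the hit counts at the start of the batch, they determine which steps of the batch fire. By (3), each vertex is drawn at most $2+a$ times overall, so its firing times form a short label that edges can look up. The hits of $v$ are the first $K$ firing times of its neighbors in $R$. A sort and a scan therefore give all new hit counts and death times, which the large machine collects.

Each batch takes $O(1)$ rounds, and a final lookup of death times gives every $T_e$. This proves Theorem 3. ∎
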